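\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\PO}{\mathcal{P}(\Omega)}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\Memb}{\mathfrak{M}^{\mathrm{emb}}}
\newcommand{\op}{\mathrm{op}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sharp bag sizes for kernel distribution regression\\ with two-stage sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In distribution regression with two-stage sampling, each of $n$ input distributions is
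seen only through a bag of $N$ samples. We determine how large $N$ must be to retain the
one-stage minimax rate $n^{-bc/(bc+1)}$, where $b$ and $c$ are the usual capacity and
source exponents. For kernel ridge regression on a near-unbiased Hilbertian embedding,
$N\gtrsim n^{b(c+1)/(2bc+2)}$ suffices. This strictly improves the best known exponent for
all $b$ and $c$, and in this generality no estimator that sees only the embedded bags can
do better. Estimators that look inside the bags can do better. For mean embeddings and
Sinkhorn embeddings, a debiased ridge regression needs only $N\gtrsim n^{(b-1)/(bc+1)}$,
and this order is necessary for every estimator and every non-constant embedding. Below
this threshold the minimax rate is $(nN)^{-c/(c+1)}$, which for mean embeddings remains
true down to bags of logarithmic size.
\end{abstract}

\noindent\textbf{Keywords:} distribution regression, kernel learning, minimax rates,
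errors in variables.

\section{Introduction}

\subsection{Distribution regression through Hilbertian embeddings}

We study the model
\begin{equation}\label{eq:model}
Y_i=f^\star(\mu_i)+\epsilon_i,\qquad \E[\epsilon_i\mid\mu_i]=0,\qquad i=1,\dots,n,
\end{equation}
where the pairs $(\mu_i,Y_i)$ are i.i.d.\ and each covariate $\mu_i$ is a probability
distribution. A standard way to estimate $f^\star$ is to send each distribution $\mu$ to a
point $x_\mu$ of a Hilbert space, and to run kernel ridge regression there. Common choices
are the mean embedding \cite{Szabo}, the sliced Wasserstein embedding \cite{Meunier} and
the Sinkhorn embedding \cite{BBGL23}.

When the $\mu_i$ are known, the theory of Caponnetto and De Vito \cite{CDV} applies. The
difficulty of the problem is described by an exponent $b>1$ for the eigenvalue decay and an
exponent $c\in(1,2]$ for the regularity of $f^\star$. The minimax squared error is then of
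order
\[
r_n=n^{-\frac{bc}{bc+1}}.
\]

\subsection{Two-stage sampling and known bag sizes}

Usually only a bag of $N$ independent draws from each $\mu_i$ is available, and one asks
how large $N$ must be to keep the rate $r_n$. For mean embeddings, Szab\'o et
al.\ \cite{Szabo} showed that $N\gtrsim n^{b(c+1)/(bc+1)}$ is enough, up to a logarithm
that was removed in \cite{Fang}. Bachoc, B\'ethune, Gonz\'alez-Sanz and Loubes \cite{BBGL}
introduced a \emph{near-unbiased condition} and verified it for the three embeddings above.
Under this condition, their Theorem~3.11 shows that $N\gtrsim n^{a_0}$ is enough, where
\[
a_0=\frac1{bc+1}\times
\begin{cases}
\max\bigl(b+\tfrac{bc}2,\ 2b-1,\ 4b-bc-2\bigr)&\text{if } b(1-\tfrac c2)\le\tfrac34,\\[2pt]
\max\bigl(b+\tfrac{bc}2,\ 2b-\tfrac12\bigr)&\text{otherwise.}
\end{cases}
\]
To our knowledge, this is the smallest exponent available, and no matching lower bound on
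$N$ has been proved.

\subsection{Contributions}

We show that there are two sharp thresholds,
\begin{equation}\label{eq:a}
a_1=\frac{b(c+1)}{2(bc+1)}\qquad\text{and}\qquad a_2=\frac{b-1}{bc+1}.
\end{equation}
They satisfy $a_2<a_1<\min(a_0,1)$ for all $b$ and $c$. For $b=2$ and $c=3/2$, the exponent
is $5/4$ in \cite{Szabo} and $7/8$ in \cite{BBGL}, whereas $a_1=5/8$ and $a_2=1/4$.

First, we keep the estimator of \cite{BBGL} and weaken its hypotheses. We prove that its
risk is at most of order $r_n+N^{-2c/(c+1)}$, so that $N\gtrsim n^{a_1}$ suffices
(Theorem~\ref{thm:krr}). We also remove two of the four terms from the perturbation bound
in \cite[Thm.~3.4]{BBGL} (Theorem~\ref{thm:perturb}).

Second, we prove that this rate is optimal. For an explicit mean embedding, it is the
minimax rate among all estimators that use the bags only through their embeddings
(Theorem~\ref{thm:exact}). In particular, no choice of the ridge parameter, data-driven or
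not, improves $a_1$.

Third, we go below $a_1$ by splitting each bag and correcting the bias. For mean embeddings
and Sinkhorn embeddings, the resulting estimators have risk of order
\[
r_n+(nN)^{-\frac{c}{c+1}},
\]
plus a remainder that can be made smaller than any given power of $1/N$
(Theorems~\ref{thm:smooth} and~\ref{thm:mean}). Hence $N\gtrsim n^{a_2}$ suffices. The term
$(nN)^{-c/(c+1)}$ is unavoidable for every non-constant embedding
(Theorem~\ref{thm:lower}), so $N\gtrsim n^{a_2}$ is also necessary.

\subsection{Organization of the paper}

Section~\ref{s:setting} fixes the notation. Section~\ref{s:general} gives error bounds on
general Hilbert spaces, and Section~\ref{s:appli} applies them to specific embeddings.
Section~\ref{s:lower} contains the lower bounds, and Section~\ref{s:conclusion} lists what
remains open. The proofs are in the Appendix.

\subsection{Related works and origin of the tools}

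Recent work on two-stage sampling treats classification \cite{Fiedler}, semi-supervised
learning \cite{Kim} and random features \cite{Wang}. It does not lower the exponent $a_0$. A
Bayesian treatment of the uncertainty within bags is given in \cite{Law}.

Several ingredients below are classical. The resolvent argument based on the effective
dimension comes from \cite{CDV}, and the use of a bias of order $1/N$ from \cite{BBGL}.
Correcting a covariance with replicated measurements is standard for errors-in-variables
models, as is the attenuation effect behind our first threshold \cite{Fuller}; see
\cite{Loh} for corrected Gram matrices that are indefinite. Combining plug-in estimators
over several sample sizes is the generalized jackknife, which we use in the form described
in \cite{Kolt}. The implicit function theorem was applied to the Schr\"odinger system in
\cite{CL,CCL}. The lower bounds use the methods of Le Cam and Assouad and moment matching,
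see \cite{Tsy}.

\section{Setting and notations}\label{s:setting}

\subsection{Embeddings and ridge regression}

Let $\Omega\subset\R^d$ be compact and let $\PO$ be the set of probability measures on
$\Omega$. An embedding is a measurable map $\mu\mapsto x_\mu$ from $\PO$ to a separable
Hilbert space $\HH$. As in \cite{BBGL}, we use the kernel $K(x,y)=e^{-\|x-y\|_\HH^2}$. Its
reproducing kernel Hilbert space (RKHS) is $\HH_K$, with norm $\|\cdot\|_K$. We write
$K_x=K(x,\cdot)$, $(u\otimes v)f=\langle v,f\rangle_K\,u$, and $f(\mu)=f(x_\mu)$ for
$f\in\HH_K$.

Given $(\mu_i,Y_i)_{i\le n}$, the observations $X_{i,j}$, $i\le n$, $j\le N$, are
independent with $X_{i,j}\sim\mu_i$. The symbol $\E_n$ stands for expectation conditional on
$(\mu_i,Y_i)_{i\le n}$. Let $x_i=x_{\mu_i}$, and let $x_{N,i}$ be the embedding of the
empirical measure of the $i$th bag. For $\lambda>0$, the two-stage ridge estimator is
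\[
\hat f_{n,N}=\mathop{\mathrm{argmin}}_{f\in\HH_K}\ \frac1n\sum_{i=1}^n\bigl(Y_i-f(x_{N,i})\bigr)^2+\lambda\|f\|_K^2 .
\]
The one-stage estimator $\hat f_n$ is defined in the same way with $x_i$ in place of
$x_{N,i}$.

\subsection{Classes of distributions and minimax risks}

Let $\cL$ be the law of $\mu_1$, called the design, and let $T=\E[K_{x_1}\otimes K_{x_1}]$.
This operator has trace $1$. Its nonzero eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ are
those of the integral operator of $K$ on $L^2(\cL)$. Let $(\varphi_\ell)$ be corresponding
eigenfunctions, orthonormal in $L^2(\cL)$. For $f=\sum_\ell f_\ell\varphi_\ell$, put
\[
|f|_c^2=\sum_\ell\lambda_\ell^{-c}f_\ell^2,
\]
and put $|f|_c=\infty$ if $f$ is not of this form. Then $|f|_c\le R$ if and only if $f$ has a
version $T^{(c-1)/2}g\in\HH_K$ with $\|g\|_K\le R$. We always use this version of $f^\star$.

Fix $b>1$, $c\in(1,2]$ and $\beta,R>0$. Let $\cF$ be the class of laws of $(\mu_1,Y_1)$ such
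that
\[
|Y_1|\le1,\qquad |f^\star|_c\le R,\qquad \lambda_\ell\le\beta\ell^{-b}\ \text{ for all }\ell .
\]
Let $\cF^\circ\subset\cF$ be the subclass where also $\lambda_\ell\ge\beta^{-1}\ell^{-b}$ for
all $\ell\ge1$. After rescaling $Y_1$, every law covered by \cite[Thm.~3.11]{BBGL} lies in
$\cF^\circ$ for some $\beta$ and $R$.

The risk of an estimator $\hat f$ is $\E\|\hat f-f^\star\|_{L^2(\cL)}^2$. We write
$\MM(\cF)$ for the minimax risk over $\cF$ among all estimators based on $(X_{i,j})$ and
$(Y_i)$. We write $\Memb(\cF)$ for the minimax risk among estimators based on
$(x_{N,i},Y_i)_{i\le n}$ only. The constants $C$, and those implied by $\lesssim$, $\gtrsim$
and $\asymp$, may depend on $b,c,\beta,R$, the embedding and the constants in the conditions
below. They never depend on $n$, $N$ or the law within the class.

\section{Error bounds for ridge regression on Hilbert spaces}\label{s:general}

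\subsection{A weak near-unbiased condition}

\begin{condition}\label{cond:near}
There is a constant $A$ such that, almost surely, for all $N$ and $i$,
\[
\E_n\|x_{N,i}-x_i\|_\HH^2\le\frac AN\qquad\text{and}\qquad\|\E_n[x_{N,i}]-x_i\|_\HH\le\frac AN .
\]
\end{condition}

This follows from the near-unbiased condition \cite[Cond.~3.2]{BBGL}, which involves moments
of all orders.

\subsection{The distance between $\hat f_n$ and $\hat f_{n,N}$}

\begin{theorem}\label{thm:perturb}
Under Condition~\ref{cond:near}, there is a constant $C$ depending only on $A$ such that, for
all $n$, $N$ and $\lambda$,
\[
\bigl(\E_n\|\hat f_n-\hat f_{n,N}\|_K^2\bigr)^{1/2}\le C\Bigl(\max_{i\le n}|Y_i|+\|\hat f_n\|_K\Bigr)
\Bigl(\frac1{\lambda N}+\frac1{\lambda\sqrt{nN}}\Bigr).
\]
\end{theorem}

These are the first two of the four terms in \cite[Thm.~3.4]{BBGL}. Even this bound cannot
give an exponent below $(b+bc/2)/(bc+1)$, because it is stated in the RKHS norm. We therefore
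work directly with the prediction error.

\subsection{Ridge regression with estimated features}

All our estimators are built from two estimates $u_i,v_i\in\HH_K$ of the feature $K_{x_i}$.
Put
\[
\hat T=\frac1{2n}\sum_{i=1}^n(u_i\otimes v_i+v_i\otimes u_i),\qquad
\hat g=\frac1{2n}\sum_{i=1}^nY_i(u_i+v_i),
\]
and define
\begin{equation}\label{eq:ftilde}
\tilde f=(\hat T+\lambda)^{-1}\hat g\quad\text{if }\hat T\succeq-\lambda/2,\qquad\tilde f=0\quad\text{otherwise.}
\end{equation}
The choice $u_i=v_i=K_{x_{N,i}}$ gives $\tilde f=\hat f_{n,N}$. In general, let $G$ be the
Gram matrix of $(u_1,\dots,u_n,v_1,\dots,v_n)$, and let $J$ be the permutation matrix that
swaps the two blocks. The nonzero eigenvalues of $\hat T$ are those of $JG/(2n)$. In the first
case of \eqref{eq:ftilde}, the coefficients of $\tilde f$ on this family solve
$(JG+2n\lambda I)\alpha=(Y_1,\dots,Y_n,Y_1,\dots,Y_n)^\top$.

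\begin{condition}\label{cond:feat}
The pair $(u_i,v_i)$ is a fixed function of the $i$th bag. With $e_i=u_i-K_{x_i}$ and
$e_i'=v_i-K_{x_i}$, there are numbers $B$ and $\delta$ such that, almost surely,
\begin{gather*}
\|u_i\|_K,\ \|v_i\|_K\le B,\qquad \E_n\|e_i\|_K^2,\ \E_n\|e_i'\|_K^2\le B^2/N,\\
\|\E_ne_i\|_K,\ \|\E_ne_i'\|_K,\ \|\E_n[e_i\otimes e_i']\|_\op\le\delta .
\end{gather*}
\end{condition}

\begin{theorem}\label{thm:master}
Consider a law in $\cF$, assume Condition~\ref{cond:feat}, and let $\kappa>0$. If
\begin{equation}\label{eq:lambda}
\kappa\max\Bigl\{n^{-\frac b{bc+1}},\ (nN)^{-\frac1{c+1}},\ \delta^{\frac2{c+1}}\Bigr\}\le\lambda\le1,
\end{equation}
then
\[
\E\|\tilde f-f^\star\|_{L^2(\cL)}^2+\lambda\,\E\|\tilde f-f^\star\|_K^2\le C\lambda^c,
\]
where $C$ depends only on $b,c,\beta,R,B$ and $\kappa$.
\end{theorem}

The three terms in \eqref{eq:lambda} come from the one-stage variance, the variance of the
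estimated features, and their bias.

\subsection{The bag size for kernel ridge regression}

\begin{theorem}\label{thm:krr}
Consider a law in $\cF$ satisfying Condition~\ref{cond:near}. If $\lambda\le1$ and
$\lambda\asymp\max\{n^{-b/(bc+1)},N^{-2/(c+1)}\}$, then
\[
\E\|\hat f_{n,N}-f^\star\|_{L^2(\cL)}^2\lesssim r_n+N^{-\frac{2c}{c+1}} .
\]
In particular, if $N\gtrsim n^{a_1}$ and $\lambda\asymp n^{-b/(bc+1)}$, the risk is $O(r_n)$.
\end{theorem}

\begin{remark}[Comparison with earlier proofs]
The error in the covariates shifts the normal equations by $O(1/N)$ in $\HH_K$. In
\cite{BBGL} this shift costs $1/(\lambda N)$. In the prediction norm it costs only
$1/(\sqrt\lambda N)$. Requiring the latter to be at most $\lambda^{c/2}$ gives $a_1$.
\end{remark}

\section{Applications to specific Hilbertian embeddings}\label{s:appli}

\subsection{Debiasing a smooth embedding}

\begin{condition}[Smooth embedding]\label{cond:smooth}
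There are a separable Hilbert space $\cG$ and a continuous map $\psi:\Omega\to\cG$ with the
following property. Write $m_\mu=\int\psi\,d\mu$. For each $\mu\in\PO$, there are an open set
$O\ni m_\mu$ in $\cG$ and a $C^\infty$ map $\Psi:O\to\HH$ such that $x_\nu=\Psi(m_\nu)$ for all
$\nu\in\PO$ with $m_\nu\in O$.
\end{condition}

Fix an integer $q\ge1$, assume $N\ge2q$, and put $L=\lfloor N/(2q)\rfloor$. For $j\le q$, let
$\nu_{i,j}$ be the empirical measure of $X_{i,1},\dots,X_{i,jL}$, and let $\nu_{i,j}'$ be that
of $X_{i,qL+1},\dots,X_{i,qL+jL}$. Define
\begin{equation}\label{eq:jack}
u_i=\sum_{j=1}^qw_jK_{x_{\nu_{i,j}}},\qquad v_i=\sum_{j=1}^qw_jK_{x_{\nu'_{i,j}}},\qquad
w_j=\frac{(-1)^{q-j}j^q}{j!\,(q-j)!}.
\end{equation}
Computing $\tilde f$ then requires $2q$ embeddings per bag and linear algebra in dimension
$2n$.

\begin{theorem}\label{thm:smooth}
Assume Condition~\ref{cond:smooth}. Let $\tilde f$ be given by \eqref{eq:ftilde} and
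\eqref{eq:jack}, with $\lambda=\max\{n^{-b/(bc+1)},(nN)^{-1/(c+1)},N^{-2q/(c+1)}\}$. Then,
uniformly over $\cF$ and with a constant that also depends on $q$,
\[
\E\|\tilde f-f^\star\|_{L^2(\cL)}^2\lesssim r_n+(nN)^{-\frac c{c+1}}+N^{-\frac{2qc}{c+1}} .
\]
In particular, if $q\ge\frac{b(c+1)}{2(b-1)}$ and $N\gtrsim n^{a_2}$, the risk is $O(r_n)$.
\end{theorem}

The third term is dominated by the second as soon as $N\ge n^{1/(2q-1)}$.

\subsection{The Sinkhorn embedding}

Fix $\cU\in\PO$ and $\epsilon>0$. The embedding of \cite{BBGL23} is $x_\mu=g^\mu\in L^2(\cU)$.
Here $g^\mu$ is the potential, on the side of $\cU$, of the entropic transport problem between
$\mu$ and $\cU$ with cost $\|t-y\|^2/2$ and regularization $\epsilon$. It is normalized by
$\int g^\mu\,d\cU=0$.

\begin{lemma}\label{lem:sinkhorn}
The Sinkhorn embedding satisfies Condition~\ref{cond:smooth}.
\end{lemma}

Thus Theorem~\ref{thm:smooth} applies. So does Theorem~\ref{thm:krr}, by
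\cite[Lem.~4.1]{BBGL}.

\subsection{Mean embeddings}

Let $k$ be a continuous kernel on $\Omega$, let $\HH$ be its RKHS, and let
$x_\mu=\int k(t,\cdot)\,d\mu(t)$. Condition~\ref{cond:near} holds with $A=\sup_tk(t,t)$, and
Condition~\ref{cond:smooth} holds with $\Psi$ the identity. Replacing the jackknife by
U-statistics gives a bound that is also useful for very small bags.

\begin{theorem}\label{thm:mean}
For every mean embedding and all $n,N\ge1$,
\[
\MM(\cF)\lesssim r_n+(nN)^{-\frac c{c+1}}+N^{-N/5}.
\]
\end{theorem}

\subsection{The sliced Wasserstein embedding}

By \cite[Lem.~4.8]{BBGL}, this embedding is near-unbiased when the projected quantile
functions satisfy the regularity assumption \cite[Cond.~4.6]{BBGL}. Theorem~\ref{thm:krr}
therefore replaces $a_0$ by $a_1$ in \cite[Cor.~4.9]{BBGL}.

\section{Lower bounds}\label{s:lower}

In this section $\beta\ge\beta_0$, where $\beta_0$ is a large enough constant depending only on
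$b$.

\begin{theorem}\label{thm:lower}
The following bounds hold for all $n,N\ge1$.
\begin{enumerate}
\item[(i)] For every non-constant embedding, $\MM(\cF)\gtrsim(nN)^{-c/(c+1)}$.
\item[(ii)] For every non-constant mean embedding, $\MM(\cF)\gtrsim N^{-3N}$.
\item[(iii)] For every embedding such that $\cF^\circ$ is non-empty,
$\MM(\cF^\circ)\gtrsim r_n$.
\item[(iv)] For the mean embedding with $k(t,t')=tt'$ on $\Omega=[-2,2]$,
$\Memb(\cF)\gtrsim N^{-2c/(c+1)}$.
\end{enumerate}
\end{theorem}

Item (iii) is the bound of \cite{CDV}, restated for bounded responses. Item (i) shows that the
rate $r_n$ is unattainable over $\cF$ when $N=o(n^{a_2})$. Together with
Theorem~\ref{thm:smooth}, it gives
\[
\MM(\cF)\asymp(nN)^{-\frac c{c+1}}\qquad\text{for }n^{\varepsilon}\le N\le n^{a_2},
\]
for any fixed $\varepsilon>0$ and any non-constant smooth embedding.

The designs used for (i), (ii) and (iv) have rapidly decaying eigenvalues. The next theorem
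shows that the two-sided eigenvalue condition assumed in \cite{BBGL} does not change the
answer.

\begin{theorem}\label{thm:exact}
For each $b>1$, there are a compact set $\Omega\subset\R^2$ and a continuous kernel on $\Omega$
whose mean embedding satisfies, for all $c\in(1,2]$ and all $n,N\ge1$,
\begin{gather*}
\Memb(\cF^\circ)\asymp r_n+N^{-\frac{2c}{c+1}},\\
r_n+(nN)^{-\frac c{c+1}}+N^{-3N}\ \lesssim\ \MM(\cF^\circ)\ \lesssim\ r_n+(nN)^{-\frac c{c+1}}+N^{-N/5}.
\end{gather*}
The same bounds hold with $\cF$ in place of $\cF^\circ$.
\end{theorem}

Both exponents in \eqref{eq:a} are therefore exact. For large $n$ and
$N\ge6\log n/\log\log n$, we have $N^{-N/5}\le1/n$, so the minimax risk is of order
$r_n+(nN)^{-c/(c+1)}$. If instead $N=o(\log n/\log\log n)$, then $N^{-3N}=n^{-o(1)}$ and no
polynomial rate is possible.

\section{Conclusion}\label{s:conclusion}

Kernel ridge regression needs bags of size $n^{a_1}$, while the statistical problem itself
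needs only $n^{a_2}$. The gap is due to a bias that the embedded bags alone may not reveal.

Some questions remain. Our lower bounds are minimax statements, in which the unfavorable law
depends on $n$ and $N$; a fixed law may need smaller bags. The optimality of $a_1$ is proved
for particular mean embeddings. This settles the general theorem, but not the behavior of
ridge regression for each given embedding. We do not know whether debiasing helps for the
sliced Wasserstein embedding. Finally, the constants in the exponents of $N^{-3N}$ and
$N^{-N/5}$ do not match, and our choice of $\lambda$ depends on $b$ and $c$.

\appendix

\section{Proofs for Section~\ref{s:general}}

\subsection{Preliminary lemmas}

\begin{lemma}\label{lem:feature}
The map $\Phi:x\mapsto K_x$ is $C^\infty$ from $\HH$ to $\HH_K$, with
$\|D^j\Phi(x)\|\le\gamma_j:=\sqrt{(2j)!/j!}\le2^j\sqrt{j!}$. Moreover,
$\Phi(x)=\sum_{j\ge0}D^j\Phi(0)[x,\dots,x]/j!$ for all $x$.
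\end{lemma}

\begin{proof}
Let $W$ be a centered linear Gaussian process on $\HH$ with covariance
$2\langle\cdot,\cdot\rangle_\HH$. Then $\E[e^{iW(x)}e^{-iW(y)}]=K(x,y)$. Hence
$K_x\mapsto e^{iW(x)}$ extends to an isometry from $\HH_K$ onto a closed real subspace of the
complex $L^2$ space. By H\"older's inequality and the formula for Gaussian moments,
\[
\Bigl\|\prod_{l\le j}W(h_l)\Bigr\|_{L^2}\le\prod_{l\le j}\|W(h_l)\|_{L^{2j}}=\gamma_j\prod_{l\le j}\|h_l\|_\HH .
\]
Since $|e^{it}-1-it|\le t^2/2$, induction shows that the $j$th derivative of
$x\mapsto e^{iW(x)}$ exists and equals $e^{iW(x)}\prod_{l\le j}iW(h_l)$. It is a limit of
difference quotients, so it lies in the same closed subspace. The Taylor remainder of order $j$
has norm at most $\gamma_j\|x\|_\HH^j/j!$, which tends to $0$.
\end{proof}

\begin{lemma}\label{lem:plugin}
Under Condition~\ref{cond:near}, the choice $u_i=v_i=K_{x_{N,i}}$ satisfies
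Condition~\ref{cond:feat} with $B^2=\max(1,2A)$ and $\delta=4A/N$.
\end{lemma}

\begin{proof}
Let $h=x_{N,i}-x_i$. Lemma~\ref{lem:feature} gives $\|e_i\|_K\le\sqrt2\|h\|_\HH$ and
$\|e_i-D\Phi(x_i)h\|_K\le\sqrt3\|h\|_\HH^2$. Therefore
$\|\E_n[e_i\otimes e_i]\|_\op\le\E_n\|e_i\|_K^2\le2A/N$ and
$\|\E_ne_i\|_K\le(\sqrt2+\sqrt3)A/N$.
\end{proof}

We also use Bernstein's inequality in a separable Hilbert space \cite[Thm.~3.4]{Pinelis}. If
the $\xi_i$ are independent and centered, with $\|\xi_i\|\le H$ and
$\sum_i\E\|\xi_i\|^2\le V$, then
\begin{equation}\label{eq:bernstein}
\mathbb P\Bigl(\Bigl\|\sum_i\xi_i\Bigr\|\ge t\Bigr)\le2\exp\Bigl(-\frac{t^2}{2V+2Ht/3}\Bigr).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:perturb}}

Take $u_i=v_i=K_{x_{N,i}}$, so that $\hat T\succeq0$. Subtracting the normal equations of the
two estimators gives
\[
(\hat T+\lambda)(\hat f_{n,N}-\hat f_n)=\frac1n\sum_{i=1}^n\chi_i,\qquad
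\chi_i=Y_ie_i-(e_i\otimes K_{x_i}+K_{x_i}\otimes e_i+e_i\otimes e_i)\hat f_n .
\]
Given $(\mu_i,Y_i)_{i\le n}$, the function $\hat f_n$ is fixed and the $\chi_i$ are independent.
Let $M=\max_i|Y_i|+\|\hat f_n\|_K$. By Lemma~\ref{lem:plugin} and $\|e_i\|_K\le2$, we have
$\|\E_n\chi_i\|_K\le CM/N$ and $\E_n\|\chi_i\|_K^2\le CM^2/N$. Thus
\[
\E_n\Bigl\|\frac1n\sum_i\chi_i\Bigr\|_K^2\le CM^2\Bigl(\frac1{N^2}+\frac1{nN}\Bigr).
\]
It remains to use $\|(\hat T+\lambda)^{-1}\|_\op\le1/\lambda$. \qed

\subsection{Proof of Theorem~\ref{thm:master}}

Write $T_\lambda=T+\lambda$. The quantity to bound is
$\E\|T_\lambda^{1/2}(\tilde f-f^\star)\|_K^2$. We always have $\|f^\star\|_K\le R$ and
$\|\tilde f\|_K\le2B/\lambda$, so
\begin{equation}\label{eq:crude}
\|T_\lambda^{1/2}(\tilde f-f^\star)\|_K^2\le C\lambda^{-2}.
\end{equation}
We may therefore assume that $\lambda$ is below any fixed positive constant. Assumption
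\eqref{eq:lambda} gives
\begin{equation}\label{eq:three}
\frac{\lambda^{-1/b}}n\le C\lambda^c,\qquad\frac1{nN\lambda}\le C\lambda^c,\qquad\frac{\delta^2}\lambda\le C\lambda^c .
\end{equation}
Moreover,
$\E\|T_\lambda^{-1/2}K_{x_1}\|_K^2=\sum_\ell\lambda_\ell/(\lambda_\ell+\lambda)\le C\lambda^{-1/b}$.
Hence
\begin{equation}\label{eq:dim}
\E\|T_\lambda^{-1/2}u_1\|_K^2\le C\Bigl(\lambda^{-1/b}+\frac1{N\lambda}\Bigr)\le Cn\lambda^c,
\end{equation}
and the same holds for $v_1$.

\paragraph{The operator $\hat T$.}
Let $S_i=(u_i\otimes v_i+v_i\otimes u_i)/2$. Expanding $u_i$ and $v_i$ around $K_{x_i}$ gives
$\|\E S_1-T\|_\op\le3\delta$. By \eqref{eq:three} and since $c>1$, for small $\lambda$,
\[
\|T_\lambda^{-1/2}(\E S_1-T)T_\lambda^{-1/2}\|_\op\le3\delta/\lambda\le C\lambda^{(c-1)/2}\le1/4 .
\]
The Hilbert--Schmidt norm of $\Xi_i=T_\lambda^{-1/2}S_iT_\lambda^{-1/2}$ is at most
$\|T_\lambda^{-1/2}u_i\|_K\|T_\lambda^{-1/2}v_i\|_K$. It is thus bounded by $B^2/\lambda$, and by
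\eqref{eq:dim} its second moment is at most $Cn\lambda^{c-1}$. Also,
$1/(n\lambda)\le C\lambda^{c-1}$ by \eqref{eq:three}. Apply \eqref{eq:bernstein} to
$\Xi_i-\E\Xi_i$ with $t=n/4$. We find that the event
\[
\mathcal A=\bigl\{\|T_\lambda^{-1/2}(\hat T-T)T_\lambda^{-1/2}\|_\op\le1/2\bigr\}
\]
fails with probability at most $2\exp(-\lambda^{1-c}/C)$. By \eqref{eq:crude}, its complement
contributes at most $C\lambda^c$ to the expectation.

\paragraph{The error on $\mathcal A$.}
On $\mathcal A$ we have $\hat T+\lambda\succeq T_\lambda/2\succeq\lambda/2$, so the first case of
\eqref{eq:ftilde} applies. Thus $\tilde f-f^\star=(\hat T+\lambda)^{-1}(\bar\zeta-\lambda f^\star)$,
where $\bar\zeta$ is the average of the i.i.d.\ vectors
\[
\zeta_i=\tfrac12\bigl(Y_i-\langle v_i,f^\star\rangle_K\bigr)u_i+\tfrac12\bigl(Y_i-\langle u_i,f^\star\rangle_K\bigr)v_i .
\]
It follows that
\[
\|T_\lambda^{1/2}(\tilde f-f^\star)\|_K\le2\|T_\lambda^{-1/2}\bar\zeta\|_K+2\lambda\|T_\lambda^{-1/2}f^\star\|_K .
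\]
Since $c\le2$, we have $\lambda t^{(c-1)/2}(t+\lambda)^{-1/2}\le\lambda^{c/2}$ for all $t\ge0$.
So the last term is at most $2R\lambda^{c/2}$. Next, $\E[Y_1K_{x_1}]=Tf^\star$ gives
\[
\E\zeta_1=\tfrac12\E[Y_1(e_1+e_1')]-(\E S_1-T)f^\star,\qquad\|\E\zeta_1\|_K\le(1+3R)\delta .
\]
The scalar factors in parentheses in $\zeta_i$ are bounded by $1+BR$. Using \eqref{eq:three} and
\eqref{eq:dim}, we conclude that
\[
\E\|T_\lambda^{-1/2}\bar\zeta\|_K^2\le\frac{\|\E\zeta_1\|_K^2}\lambda+\frac1n\E\|T_\lambda^{-1/2}\zeta_1\|_K^2\le C\lambda^c .
\]
This completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:krr}}

By Lemma~\ref{lem:plugin}, we may use Theorem~\ref{thm:master} with $\delta=4A/N$. Only the
middle term of \eqref{eq:lambda} needs checking. We have $\lambda^{(c+1)/2}\gtrsim1/N$ and
$\lambda^{(c+1)/2}\ge\lambda^{c+1/b}\gtrsim1/n$. Multiplying these gives
$\lambda^{c+1}\gtrsim1/(nN)$. \qed

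\section{Proofs for Section~\ref{s:appli}}

\subsection{Proof of Theorem~\ref{thm:smooth}}

It is enough to verify Condition~\ref{cond:feat} with a constant $B$ and $\delta=CN^{-q}$.

\paragraph{A uniform Taylor expansion.}
Fix $r\ge1$. We claim that for each $\mu$ there are $j$-linear maps $A_j$, $1\le j<r$, of norm at
most $C$, such that for all $\nu\in\PO$,
\begin{equation}\label{eq:taylor}
\Bigl\|K_{x_\nu}-K_{x_\mu}-\sum_{j=1}^{r-1}A_j[h,\dots,h]\Bigr\|_K\le C\|h\|_\cG^r,\qquad h=m_\nu-m_\mu,
\end{equation}
with $C$ independent of $\mu$ and $\nu$.

The set $\{m_\mu:\mu\in\PO\}$ is compact, being a continuous image of the weakly compact set
$\PO$. Cover it by finitely many balls such that, on each ball of doubled radius, a local map
$\Phi\circ\Psi$ is defined and has bounded derivatives up to order $r$. Let $r_0$ be the smallest
radius, and let the $A_j$ be the Taylor coefficients at $m_\mu$ for a ball containing $m_\mu$. If
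$\|h\|_\cG<r_0$, then \eqref{eq:taylor} is Taylor's formula. Otherwise it holds because its
left-hand side is uniformly bounded.

\paragraph{Expansion of the bias.}
Let $\nu$ be the empirical measure of $l$ independent draws from $\mu$. Then $h$ is an average of
$l$ bounded, centered, i.i.d.\ vectors. Let $A$ be a bounded $j$-linear map. Expand
$A[h,\dots,h]$ and group the terms according to which sample indices coincide. A term in which
some index appears exactly once has mean zero. Therefore
\[
\E A[h,\dots,h]=l^{-j}\sum_\pi l(l-1)\cdots(l-|\pi|+1)\,\alpha_\pi .
\]
Here $\pi$ runs over the partitions of $\{1,\dots,j\}$ without singletons, and the $\alpha_\pi$
are bounded and do not depend on $l$. As $|\pi|\le j/2$, this is a polynomial in $1/l$ whose
terms have degree at least $j/2$. In particular, $\E\|h\|_\cG^{2q}\le Cl^{-q}$, since
$\|h\|_\cG^{2q}$ is such a form with $j=2q$. Taking $r=2q$ in \eqref{eq:taylor}, we obtain
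\[
\E K_{x_\nu}=K_{x_\mu}+\sum_{p=1}^{q-1}B_p(\mu)\,l^{-p}+O(l^{-q}),
\]
uniformly in $\mu$, with vectors $B_p(\mu)$ that do not depend on $l$.

\paragraph{Conclusion.}
For $0\le p\le q-1$, the sum $q!\sum_jw_jj^{-p}$ is the $q$th finite difference of
$j\mapsto j^{q-p}$ at $0$. Hence $\sum_jw_j=1$, and $\sum_jw_jj^{-p}=0$ for $1\le p\le q-1$.
Applying the last display with $l=jL$, and using $L\ge N/(4q)$, gives
$\|\E_ne_i\|_K\le CN^{-q}$. The case $r=1$ of \eqref{eq:taylor} gives $\E_n\|e_i\|_K^2\le C/N$.
Clearly $\|u_i\|_K\le\sum_j|w_j|$. The same bounds hold for $v_i$. Finally, $u_i$ and $v_i$ use
disjoint samples, so $\E_n[e_i\otimes e_i']=\E_ne_i\otimes\E_ne_i'$. Theorem~\ref{thm:master} now
applies. \qed

\subsection{Proof of Lemma~\ref{lem:sinkhorn}}

Let $S$ be the support of $\cU$, and let $C_0(S)$ be the space of continuous functions on $S$
with $\cU$-mean zero. For $w\in C_0(S)$, put
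\[
p_w(t,y)=\frac{e^{w(y)-\|t-y\|^2/(2\epsilon)}}{Z_w(t)},\qquad
Z_w(t)=\int e^{w(y)-\|t-y\|^2/(2\epsilon)}\,d\cU(y).
\]
The entropic potentials are the solutions of the Schr\"odinger system, which exist and are unique
up to an additive constant (see \cite{CL,CCL}). Eliminating the potential on the side of $\nu$,
this says that $w_\nu=g^\nu/\epsilon$ is the unique $w\in C_0(S)$ such that
\begin{equation}\label{eq:schr}
\int p_w(t,y)\,d\nu(t)=1\qquad\text{for all }y\in S .
\end{equation}

Let $\cG$ be the Sobolev space of some integer order larger than $d/2$ on a cube containing
$\Omega$. It is both a Banach algebra and an RKHS with a continuous feature map $\psi$, and
$\langle m_\nu,f\rangle_\cG=\int f\,d\nu$. The function $Z_w$ is smooth and positive, hence
invertible in $\cG$. Exponentiation, multiplication and inversion are $C^\infty$ in Banach
algebras. So $w\mapsto p_w$ is $C^\infty$ from $C_0(S)$ to $C(S;\cG)$. Since
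$\int p_w(t,y)\,d\cU(y)=1$, the formula
\[
\Gamma(w,m)(y)=\langle m,\,p_w(\cdot,y)-1\rangle_\cG
\]
defines a $C^\infty$ map $\Gamma:C_0(S)\times\cG\to C_0(S)$. Equation \eqref{eq:schr} reads
$\Gamma(w,m_\nu)=0$.

Fix $\mu$ and write $p=p_{w_\mu}$. At $(w_\mu,m_\mu)$ we have $\partial_w\Gamma=I-P$, where
\[
Pv(y)=\int\pi(y,y')v(y')\,d\cU(y'),\qquad\pi(y,y')=\int p(t,y)p(t,y')\,d\mu(t).
\]
The kernel $\pi$ is continuous, symmetric and positive, and $\int\pi(y,y')\,d\cU(y')=1$. Thus $P$
preserves $C_0(S)$. For $v\in C_0(S)$, we may replace $\pi$ by $\pi-\min\pi$ in the formula for
$Pv$. This gives $\|Pv\|_\infty\le(1-\min\pi)\|v\|_\infty$, so $I-P$ is invertible on $C_0(S)$.

The implicit function theorem provides an open set $O\ni m_\mu$ and a $C^\infty$ map
$\Theta:O\to C_0(S)$ with $\Gamma(\Theta(m),m)=0$. By uniqueness in \eqref{eq:schr},
$\Theta(m_\nu)=w_\nu$ whenever $m_\nu\in O$. We take $\Psi=\epsilon\Theta$, viewed as a map into
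$L^2(\cU)$. \qed

\subsection{Proof of Theorem~\ref{thm:mean}}

For $N=1$, the estimator $0$ suffices. Let $N\ge2$, $L=\lfloor N/2\rfloor$ and
$\bar k=\sup_t\sqrt{k(t,t)}$. For $0\le j\le L$, let $U_j$ be the average of
\[
\frac1{j!}D^j\Phi(0)\bigl[k(X_{i,l_1},\cdot),\dots,k(X_{i,l_j},\cdot)\bigr]
\]
over distinct indices $l_1,\dots,l_j\le L$. Put $u_i=\sum_{j\le L}U_j$, and define $v_i$ in the
same way from the next $L$ samples.

By Lemma~\ref{lem:feature}, $\|U_j\|_K\le\alpha_j:=(2\bar k)^j/\sqrt{j!}$, so $u_i$ is bounded.
Also $\E_nU_j=D^j\Phi(0)[x_i,\dots,x_i]/j!$. Since $(L+1+j)!\ge(L+1)!\,j!$ and $L+1\ge N/2$,
\[
\|\E_ne_i\|_K\le\sum_{j>L}\alpha_j\le\alpha_{L+1}\sum_{j\ge0}\alpha_j\le CN^{-N/5}.
\]
For $j\ge1$, $U_j$ is an average, over permutations of the sample, of means of
$\lfloor L/j\rfloor$ independent terms. Hence $\E_n\|U_j-\E_nU_j\|_K^2\le2j\alpha_j^2/L$.
Minkowski's inequality and $\sum_j\sqrt j\,\alpha_j<\infty$ then give $\E_n\|e_i\|_K^2\le C/N$.

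As $u_i$ and $v_i$ are conditionally independent, Condition~\ref{cond:feat} holds with
$\delta=CN^{-N/5}$. We apply Theorem~\ref{thm:master} with
$\lambda=\max\{n^{-b/(bc+1)},(nN)^{-1/(c+1)},N^{-2N/(5c+5)}\}$, and use $2c/(c+1)\ge1$. \qed

\section{Proofs for Section~\ref{s:lower}}

\subsection{Preliminary lemmas}

Throughout this appendix $Y_i\in\{-1,1\}$, so a law is specified by a design and a regression
function bounded by $1$. The letter $\varepsilon$ denotes a small enough positive constant.

\begin{lemma}\label{lem:two}
Consider two laws with designs $\cL_0,\cL_1$ and regression functions $f_0,f_1$. Suppose that
$\cL_0,\cL_1\ge\Lambda$ for a measure $\Lambda$, and that the two distributions of the available
data are within total variation distance $1/2$. Then every estimator has risk at least
$\|f_0-f_1\|_{L^2(\Lambda)}^2/8$ under one of the two laws.
\end{lemma}

\begin{proof}
We have
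$\|\hat f-f_0\|_{L^2(\cL_0)}^2+\|\hat f-f_1\|_{L^2(\cL_1)}^2\ge\|f_0-f_1\|_{L^2(\Lambda)}^2/2$.
Integrate this against the minimum of the two data distributions, which has mass at least $1/2$.
\end{proof}

By Pinsker's inequality, the total variation assumption holds when the $\chi^2$ divergence for a
single observation is at most $1/(2n)$.

\begin{lemma}\label{lem:source}
For any $f\in\HH_K$, $\sum_\ell\lambda_\ell^{-1}\langle f,\varphi_\ell\rangle_{L^2(\cL)}^2\le\|f\|_K^2$.
If $f=\int\omega(\mu)K_{x_\mu}\,d\cL(\mu)$ with $\omega\in L^2(\cL)$, then
$|f|_c\le\|f\|_K^{2-c}\|\omega\|_{L^2(\cL)}^{c-1}$.
\end{lemma}

\begin{proof}
The first claim is Bessel's inequality for the orthonormal family
$(\sqrt{\lambda_\ell}\varphi_\ell)$ of $\HH_K$. In the second case,
$f=\sum_\ell\lambda_\ell\langle\omega,\varphi_\ell\rangle\varphi_\ell$, so
$|f|_2\le\|\omega\|_{L^2(\cL)}$. H\"older's inequality gives $|f|_c\le|f|_1^{2-c}|f|_2^{c-1}$.
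\end{proof}

\begin{lemma}\label{lem:segment}
If the embedded design lies on a segment of length at most $4$, then $\lambda_1\ge e^{-16}$ and
$\lambda_{j+1}\le8^j/j!$ for all $j\ge0$.
\end{lemma}

\begin{proof}
Identify the segment with a subset of $[-2,2]$. Testing the integral operator on the constant
function gives the first bound. For the second, use
\begin{equation}\label{eq:expand}
e^{-(t-t')^2}=\sum_{l\ge0}\frac{2^l}{l!}\,t^le^{-t^2}\,t'^{\,l}e^{-t'^2}.
\end{equation}
The terms with $l<j$ define an operator of rank at most $j$. The others define a positive
operator of trace at most $\sup_{|t|\le2}e^{-2t^2}\sum_{l\ge j}(2t^2)^l/l!\le8^j/j!$.
\end{proof}

In particular, these designs, as well as all designs with two atoms, satisfy
$\lambda_\ell\le\beta_0\ell^{-b}$ when $\beta_0$ is large enough.

\subsection{Proof of Theorem~\ref{thm:lower}(i)}

Choose $\nu_0,\nu_1$ with $\Delta=\|K_{x_{\nu_0}}-K_{x_{\nu_1}}\|_K>0$, and put
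$\mu_\vartheta=\cos^2\vartheta\,\nu_0+\sin^2\vartheta\,\nu_1$. Let
$H^2(p,p')=\int(\sqrt p-\sqrt{p'})^2$. Comparison with Bernoulli laws gives
$H(\mu_\vartheta,\mu_{\vartheta'})\le|\vartheta-\vartheta'|$.

Let $J=\lceil(nN)^{1/(2c+2)}\rceil$, and divide $[0,\pi/2]$ into $J$ equal intervals. By the
triangle inequality, the endpoints of one of them give measures $\mu_+,\mu_-$ with
\[
\|K_{x_{\mu_+}}-K_{x_{\mu_-}}\|_K\ge\Delta/J,\qquad H(\mu_+,\mu_-)\le\pi/(2J).
\]
Take $\cL$ uniform on $\{\mu_+,\mu_-\}$, $f_0=0$, and $f_1(\mu_\pm)=\pm\eta$ with
$\eta=\varepsilon J^{-c}$. The function $f_1$ is an eigenfunction, with eigenvalue
$(1-K(x_{\mu_+},x_{\mu_-}))/2\ge\Delta^2/(4J^2)$. Hence $|f_1|_c\le\varepsilon(2/\Delta)^c\le R$.

Let $p_\pm$ be densities of $\mu_\pm^{\otimes N}$. A bag and its response $y$ have joint density
$(p_++p_-)/4$ under $f_0$, and $(p_++p_-)/4+\eta y(p_+-p_-)/4$ under $f_1$. So
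\[
\chi^2=\frac{\eta^2}2\int\frac{(p_+-p_-)^2}{p_++p_-}\le\eta^2H^2(p_+,p_-)\le\eta^2N\frac{\pi^2}{4J^2}\le\frac1{2n}.
\]
Lemma~\ref{lem:two} gives the lower bound $\eta^2/8\gtrsim(nN)^{-c/(c+1)}$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}(ii)}

By linearity of the embedding, we can choose $\nu_0,\nu_1$ with
$\Delta=\|x_{\nu_0}-x_{\nu_1}\|_\HH\in(0,1]$. Let $m=N+1$. For $j=0,\dots,m$, let $\cL$ give mass
$2^{-m}\binom mj$ to $\mu^{(j)}=(1-j/m)\nu_0+(j/m)\nu_1$. Take $f_0=0$ and
$f_1(\mu^{(j)})=(-1)^j\eta$. The measure $(\mu^{(j)})^{\otimes N}$ is a polynomial of degree at
most $N<m$ in $j$. Therefore
\[
\sum_{j=0}^m(-1)^j\binom mj(\mu^{(j)})^{\otimes N}=0,
\]
and the data have the same distribution under $f_0$ and $f_1$.

It remains to choose $\eta$. The embedded atoms lie on a line, at positions $t_j=j\Delta/m$. Let
$P_j$ be the Lagrange polynomials for these nodes. The absolute values of the coefficients of
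$P_j$ sum to at most
\[
\frac{2^m(m/\Delta)^m}{j!\,(m-j)!}\le\Bigl(\frac{2e}\Delta\Bigr)^m\binom mj .
\]
By \eqref{eq:expand}, the function $t^le^{-t^2}$ has RKHS norm at most $\sqrt{l!}$. A unit vector
$v$ of $L^2(\cL)$ has values $|v_j|\le2^{m/2}$. It is interpolated by
$e^{-t^2}\sum_jv_je^{t_j^2}P_j(t)$, whose RKHS norm is at most $C^m\sqrt{m!}$. By
Lemma~\ref{lem:source}, all $m+1$ eigenvalues are thus at least $C^{-2m}/m!$. Since $c\le2$, this
gives $|f_1|_c\le\eta\,C^{2m}m!$. We may take $\eta=\varepsilon C^{-2m}/m!$, and
Lemma~\ref{lem:two} gives the lower bound $\eta^2/8\gtrsim N^{-3N}$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}(iii)}

Take the design of any law in $\cF^\circ$. Let $m=\lceil n^{1/(bc+1)}\rceil$ and
$\eta=\varepsilon n^{-1/2}$. For $\tau\in\{-1,1\}^m$, put
$f_\tau=\eta\sum_{\ell\le m}\tau_\ell\varphi_\ell$. Then
\[
\|f_\tau\|_\infty^2\le\|f_\tau\|_K^2\le|f_\tau|_c^2\le\eta^2\beta^cm^{bc+1}\le\min(R^2,1/4).
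\]
If $\tau$ and $\tau'$ differ in one coordinate, the $\chi^2$ divergence between the corresponding
laws of $(\mu_1,Y_1)$ is at most $16\eta^2/3\le1/(2n)$. Observing the bags in place of the $\mu_i$
cannot increase it. Assouad's lemma \cite[Thm.~2.12]{Tsy}, applied to the coefficients on
$\varphi_1,\dots,\varphi_m$, gives a lower bound of order $m\eta^2\asymp r_n$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}(iv)}

Here $\HH=\R$, and the embedding of a distribution is its mean. By (ii), we may assume that $N$
exceeds a constant depending on $c$. We build two laws under which $(x_{N,1},Y_1)$ has exactly the
same distribution. The first has noisy covariates. The second has exact covariates and an
attenuated regression function.

\paragraph{The noisy component.}
Put $s=N^{-1/(c+1)}$ and $\alpha=s^{-2}/2$. Let $X=2p-1$ with
$p\sim\mathrm{Beta}(\alpha,\alpha)$, and let $\nu_X=p\delta_1+(1-p)\delta_{-1}$. Let $Z$ be the
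mean of $N$ independent draws from $\nu_X$, and let $\rho$ be the law of $Z$. This law is
symmetric and supported on $\{-1,-1+2/N,\dots,1\}$. Since $\E X^2=s^2/(1+s^2)$ and $1/N\le s^2$,
\[
\sigma^2:=\E Z^2\asymp s^2 .
\]
Given $Z=z$, the variable $p$ has the Beta law with parameters $\alpha+N(1\pm z)/2$. Hence
\[
\E[X\mid Z=z]=(1-\theta)z,\qquad\theta=\frac{2\alpha}{N+2\alpha}\asymp s^{c-1}=N^{-\frac{c-1}{c+1}} .
\]
As $1<c\le2$, we have $\theta\to0$ and $\theta\gtrsim N^{-1/3}$. A Beta law whose parameters sum
to at least $N$ has variance $O(N^{-1})$ and fourth central moment $O(N^{-2})$, uniformly in the
parameters. Therefore
\begin{equation}\label{eq:post}
\E[(X-z)^2\mid Z=z]\lesssim N^{-1}+\theta^2,\qquad\E[|X-z|^3\mid Z=z]\lesssim N^{-3/2}+\theta^3|z|^3 .
\end{equation}

\paragraph{The attenuation.}
Let $f=K_2-K_{-2}$, that is, $f(t)=2e^{-4-t^2}\sinh4t$. This function is odd. On $[-1,1]$, it
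satisfies $f'\ge4e^{-5}$ and $|f''(t)|\lesssim|t|$. Put
\[
D(z)=f(z)-\E[f(X)\mid Z=z].
\]
By symmetry $D$ is odd, so $D(0)=0$ if $0$ is in the support of $\rho$. Every other point of the
support has $|z|\ge1/N$, so that $N^{-3/2}\le N^{-1/2}|z|$. A second-order Taylor expansion at $z$
and \eqref{eq:post} give
\[
D(z)=\theta z\bigl(f'(z)+O(\theta+N^{-1/2}\theta^{-1})\bigr).
\]
For large $N$, the ratio $D(z)/(\theta z)$ thus lies between two positive constants.

\paragraph{The perturbation.}
Let $h_0=\sigma^{-2}\E[ZK_Z]$. Since $h_0=\sigma^{-2}\E[Z(K_Z-K_0)]$, we have
$\|h_0\|_K\le\sqrt2$. By symmetry of $\rho$,
\[
h_0(t)=e^{-t^2}S(t),\qquad S(t)=\sigma^{-2}\,\E\bigl[Ze^{-Z^2}\sinh(2Zt)\bigr].
\]
As $|Z|\le1$, we have $2t/e\le S(t)\le\sinh2t$ for $t\ge0$. Define
\[
h_1=h_0-\frac{h_0(2)}{f(2)}f,\qquad\text{so that}\qquad h_1(t)=e^{-t^2}\Bigl(S(t)-S(2)\frac{\sinh4t}{\sinh8}\Bigr).
\]
The coefficient $h_0(2)/f(2)$ is bounded, and $h_1$ is odd and vanishes at $\pm2$. For $0<t\le1$,
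\[
0\le S(2)\frac{\sinh4t}{\sinh8}\le t\,\frac{\sinh^24}{\sinh8}\le\frac t2,
\qquad\text{and hence}\qquad\frac t{12}\le h_1(t)\le4t .
\]
Put $h=\varepsilon\theta h_1$. For small $\varepsilon$, we can then write
\begin{equation}\label{eq:ratio}
D(z)=w(z)h(z)\quad\text{on the support of }\rho,\qquad2\le w(z)\le C,
\end{equation}
where we set $w(0)=2$.

\paragraph{The two laws.}
Let $M=2+\sum_zw(z)\rho(z)$, which is at most $C$. Both designs give mass $1/M$ to each of
$\delta_2$ and $\delta_{-2}$. The remaining mass is placed as follows, where $\gamma>0$ is a small
constant.
\begin{itemize}
\item The design $\cL_1$ gives mass $(w(z)-1)\rho(z)/M$ to each $\delta_z$, and draws $\nu_X$ with
probability $1/M$. The regression function is $f_1=\gamma f$.
\item The design $\cL_0$ gives mass $w(z)\rho(z)/M$ to each $\delta_z$. The regression function is
$f_0=\gamma(f-h)$.
\end{itemize}
Under both laws, $x_{N,1}$ equals $\pm2$ with probability $1/M$ each, and equals $z$ with
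probability $w(z)\rho(z)/M$. Under the first law, \eqref{eq:ratio} gives
\[
\E[Y_1\mathbf 1_{x_{N,1}=z}]=\frac{\gamma\rho(z)}M\bigl[f(z)-D(z)+(w(z)-1)f(z)\bigr]
=\frac{\gamma w(z)\rho(z)}M\bigl[f(z)-h(z)\bigr].
\]
This is also its value under the second law. The regression functions agree at $\pm2$, and $Y_1$
is binary. So $(x_{N,1},Y_1)$ has the same distribution under both laws.

\paragraph{Membership in $\cF$.}
The eigenvalue bound follows from Lemma~\ref{lem:segment}. For both designs,
$f=\int\omega K_{x_\mu}\,d\cL$ with $\omega(\delta_{\pm2})=\pm M$ and $\omega=0$ elsewhere. So
$|f|_c\le C$ by Lemma~\ref{lem:source}. For $\cL_0$, the function $h_0$ has this form with
$\omega(\delta_z)=Mz/(w(z)\sigma^2)$ and $\omega(\delta_{\pm2})=0$. Then
$\|\omega\|_{L^2(\cL_0)}^2\le M/\sigma^2$, so $|h_0|_c\lesssim s^{1-c}$. Consequently
$|h|_c\lesssim\theta s^{1-c}\lesssim1$. For small $\gamma$, both $f_0$ and $f_1$ are bounded by
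$1$, and both laws belong to $\cF$.

Finally, both designs dominate the measure $\Lambda$ that gives mass $\rho(z)/M$ to each
$\delta_z$. Lemma~\ref{lem:two} gives the lower bound
\[
\frac{\gamma^2}{8M}\E[h(Z)^2]\gtrsim\theta^2\sigma^2\asymp s^{2c}=N^{-\frac{2c}{c+1}} .
\]
This completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:exact}}

The upper bounds follow from Theorems~\ref{thm:krr} and~\ref{thm:mean}. For the lower bounds, we
add to the preceding constructions an exactly observed coordinate that supplies the required
eigenvalues.

\paragraph{The kernel.}
Let $\mathbb K$ be the middle-thirds Cantor set. Write its points as
$y=\sum_{l\ge1}(1+\xi_l(y))3^{-l}$, where the signs $\xi_l(y)\in\{-1,1\}$ are continuous in $y$.
Let $p_l$ be the $l$th prime, and define $\sigma_l>0$ by $\tanh(2\sigma_l^2)=p_l^{-b}$. Then
$\sum_l\sigma_l^2<\infty$. Hence
\[
k\bigl((t,y),(t',y')\bigr)=tt'+\sum_{l\ge1}\sigma_l^2\,\xi_l(y)\xi_l(y')
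\]
is a continuous kernel on $\Omega=[-2,2]\times\mathbb K$. Let $\nu,\nu'$ be distributions on
$[-2,2]$ with means $\bar\nu,\bar\nu'$. For signs $\xi,\xi'$, we have
$e^{-\sigma_l^2(\xi-\xi')^2}=(1+p_l^{-b}\xi\xi')/(1+p_l^{-b})$. Therefore
\begin{equation}\label{eq:product}
K(x_{\nu\otimes\delta_y},x_{\nu'\otimes\delta_{y'}})=e^{-(\bar\nu-\bar\nu')^2}\;\Pi\prod_{l\ge1}\bigl(1+p_l^{-b}\xi_l(y)\xi_l(y')\bigr),
\end{equation}
where $\Pi=\prod_l(1+p_l^{-b})^{-1}>0$.

\paragraph{Lifting a law.}
Start from any law of $(\nu,Y)$ for the linear kernel on $[-2,2]$, with eigenvalues $(\tau_j)$.
Draw $y$ independently, with i.i.d.\ uniform signs, and put $\mu=\nu\otimes\delta_y$.

The eigenfunctions of the second factor in \eqref{eq:product} are the products
$\prod_{l\in I}\xi_l$ over finite sets $I$, with eigenvalues $\Pi\prod_{l\in I}p_l^{-b}$. So the
eigenvalues of the lifted design are the numbers $\Pi\tau_jm^{-b}$, where $m$ runs over the
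squarefree integers.

At most $(\Pi/t)^{1/b}\sum_j\tau_j^{1/b}$ of these numbers are at least $t$. By
Lemma~\ref{lem:segment} the sum is bounded in terms of $b$, so $\lambda_\ell\le\beta_0\ell^{-b}$.
Since $\sum_lp_l^{-2}<1/2$, at least $\ell$ of the first $2\ell$ integers are squarefree. Hence
\[
\lambda_\ell\ge\Pi e^{-16}(2\ell)^{-b}\ge\beta_0^{-1}\ell^{-b}.
\]
The regression function does not depend on $y$, and constants are eigenfunctions of the second
factor with eigenvalue $\Pi$. Lifting therefore multiplies $|f^\star|_c$ by $\Pi^{-c/2}$. Thus a
law of $\cF$ with radius $\Pi^{c/2}R$ lifts to a law of $\cF^\circ$ with radius $R$.

\paragraph{Conclusion.}
Parts (i), (ii) and (iv) of Theorem~\ref{thm:lower}, for the linear kernel on $[-2,2]$, were each
proved by applying Lemma~\ref{lem:two} to a pair of laws. Lift these pairs. A lifted bag is the
original bag together with $y$, and its embedding is a function of the original sample mean and of
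$y$. Since $y$ is independent of the rest and has a fixed law, the total variation distances do not
increase. The distances between the regression functions are unchanged. So the three bounds hold
over $\cF^\circ$. As $\cF^\circ$ is non-empty, part (iii) applies as well. Since $\Memb\ge\MM$ and
$\cF^\circ\subset\cF$, all the stated lower bounds follow. \qed

\end{document}
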